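\documentclass[11pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\md}{\text{\rm mod-}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Supp}{Supp}
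\DeclareMathOperator{\Spec}{Spec}

\title[NC deformations of derived McKay correspondence]{Non-Commutative Deformations of Derived McKay Correspondence in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kawamata extended the derived McKay correspondence for a surface singularity of type $A_n$ to non-commutative (NC) deformations over a polynomial ring.
We prove such an extension in any dimension, for a projective crepant resolution $X$ of an affine variety which is derived equivalent to an algebra $S$ by a tilting complex.
Every deformation of $S$ which is positively graded, or more generally complete in each weight, is derived equivalent to a noetherian NC scheme deforming $X$ over the same base.
Every graded formal NC deformation of $X$ arises in this way.
Examples of type $A_1$ show that the hypothesis on the deformation cannot be dropped, and that the charts cannot always be finitely generated.
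\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to extend derived McKay correspondences of any dimension along non-commutative (NC) deformations which need not be infinitesimal or formal.
The ground field is $k=\mathbf C$.

A derived McKay correspondence is an equivalence $D^b(\coh(X))\cong D^b(\md S)$ between a commutative crepant resolution (CCR) $X$ and a non-commutative crepant resolution (NCCR) $S$ of one singularity.
Kawamata \cite{K1} asked whether it survives NC deformations of both sides.
He introduced NC schemes, which are diagrams of algebras related by flat epimorphisms, and answered the question for surface singularities of type $A_n$.
His NC scheme is a chain of Weyl algebras over a polynomial ring, and it is derived equivalent to the algebra of Crawley-Boevey and Holland \cite{CBH}.

In \cite{K2} he treated an arbitrary tilting bundle, but over an Artin base.
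Hong, Lau and Tan \cite{HLT} recovered the charts of \cite{K1} from Floer theory, and found NC charts for $D_4$ and for the conifold.
Graded commutative deformations are studied in \cite{Karmazyn}.
Quantized symplectic resolutions have other models, namely $\mathbf Z$-algebras (\cite{GS}, \cite{Boyarchenko}, \cite{BPW}) and sheaves of completed algebras.
For the latter, Gordon and Losev proved a deformed McKay equivalence (\cite{GL}, \cite[\S 5.1]{Losev}).
These models are not NC schemes in the sense of \cite{K1}, since the restriction maps between completed algebras are in general not epimorphisms.

We work under the following assumptions.
\begin{itemize}
\item $X$ is a smooth variety, projective over an affine variety $Y=\Spec R$, with $H^0(\mathcal O_X)=R$ and $H^p(\mathcal O_X)=0$ for $p>0$.
For a projective CCR the vanishing is the Grauert--Riemenschneider theorem.
\item $k^*$ acts on $X$, and the weights of $R$ are non-negative.
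The trivial action is allowed.
\item $T$ is an equivariant tilting complex on $X$, $S=\End(T)$, and
\[
\Phi=R\Hom(T,\bullet):D^b(\coh(X))\to D^b(\md S)
\]
is the associated equivalence.
\item The base $B=\bigoplus_{w\ge0}B_w$ is a commutative noetherian graded $k$-algebra, and $B_0$ is a complete local ring with residue field $k$.
We write $\m$ for the homogeneous maximal ideal.
\end{itemize}
A {\em complete deformation} of $S$ is a flat graded $B$-algebra $\cS$, with an identification $\cS/\m\cS=S$, such that $\cS_w=\varprojlim_j(\cS/\m^j\cS)_w$ for every weight $w$.
The last condition is automatic if $B_0=k$ and the weights of $\cS$ are bounded below.
So the usual deformations over polynomial rings, such as the one in \cite{K1}, are complete as they stand.
With trivial gradings the definition gives all formal deformations of $S$.

\begin{Thm}\label{main}
To every complete deformation $\cS$ of $S$ over $B$ one can associate a graded NC deformation $\cX$ of $X$ over $B$, made of finitely many left and right noetherian algebras, with the following properties.

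(1) There is a $B$-linear equivalence of triangulated categories
\[
D^b(\coh(\cX))\cong D^b(\md\cS)
\]
which extends $\Phi$.
More generally, $D^b(\coh(\cX\otimes_BB/\mathfrak a))\cong D^b(\md(\cS/\mathfrak a\cS))$ for every ideal $\mathfrak a\subset B$, homogeneous or not.

(2) If $T$ is a vector bundle, then $\cS$ corresponds to a coherent module on $\cX$ which is projective on every chart.

(3) Passing from $\cS$ to the formal completion of $\cX$ is a bijection between the isomorphism classes of complete deformations of $S$ and those of graded formal NC deformations of $X$.
It commutes with base change.
In particular, $\cX$ is formally semi-universal among graded deformations if and only if $\cS$ is.
\end{Thm}

For $A_n$ our charts differ from those of \cite{K1}, but the category $\coh(\cX)$ is the same (Remark \ref{An}).
The known equivariant tilting bundles (\cite{KV}, \cite{BKR}, \cite{BK}; see also \cite{Losev}) give the following.

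\begin{Cor}
Let $G\subset SL(V)$ be finite and $S=k[V]\#G$.
Theorem \ref{main} applies in each of these cases:

(1) $\dim V=2$, $X$ is the minimal resolution of $V/G$, and $\cS$ is the algebra of \cite{CBH} over the polynomial ring of all its parameters.

(2) $G\subset Sp(V)$, $X$ is any projective crepant resolution of $V/G$, and $\cS$ is the symplectic reflection algebra of \cite{EG} over the polynomial ring of all its parameters.
This includes the Hilbert schemes of points on the surfaces in (1).

(3) $\dim V=3$, $X$ is the $G$-Hilbert scheme, and $\cS$ is any complete deformation of $S$, for instance the Rees algebra of any filtered algebra whose associated graded algebra is $S$.
\end{Cor}

One might hope for more: that $\cS$ may be any noetherian deformation, and that the charts may be taken finitely generated as in \cite{K1}.
Both statements fail for the simplest singularity.

\begin{Thm}\label{sharp}
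Let $G=\{\pm1\}$, let $X$ be the minimal resolution of $k^2/G$, and let $S=k[u,v]\#G$ and $B=k[t]$.

(1) There is a finitely generated noetherian flat deformation $\cS$ of $S$ over $B$ such that $\Phi$ does not extend to an equivalence $D^b(\coh(\cX))\cong D^b(\md\cS)$ for any noetherian NC deformation $\cX$ of $X$.

(2) Let $\cS=k[t]\langle u,v\rangle\#G/(vu-uv-tu^2)$, which is a complete deformation when $t,u,v$ have weights $1,1,2$.
If $\Phi$ extends to such an equivalence for a noetherian NC deformation $\cX$, then some chart of $\cX$ is not a finitely generated $B$-algebra.
\end{Thm}

We do not know whether finitely generated charts exist for all symplectic reflection algebras.

\vskip 1pc

The proof of Theorem \ref{main} starts by lifting the powers of an ample line bundle to complexes of $\cS$-modules.
Their homomorphisms form a $\mathbf Z$-algebra, and the charts are its Ore localizations.
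The use of ample sequences and $\mathbf Z$-algebras in deformation theory is taken from \cite{VdB} and \cite{DL}, and the lifting of Ore sets from \cite{Li} and \cite{VW}.

The main difficulty is the gluing.
Over an Artin base two localizations commute with each other, and the \v Cech theory of \cite{K2} rests on this fact.
Over a general base they do not.
For example, the module $k[x]$ over the Weyl algebra is $\partial$-torsion, while $k[x,x^{-1}]$ is not.
This is why \cite{VW} glues along words in the localizations instead of along rings.
We show that rings suffice if the covering is sufficiently redundant.
A $k^*$-action can forbid redundant invariant coverings, so we first cut $X$ into a chain of semistable loci.
This chain generalizes the chain of charts in \cite{K1}.

The gluing results are in \S 2.
We lift complexes in \S 3, construct $\cX$ in \S 4, and prove Theorem \ref{main} (1), (2) in \S 5.
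Part (3) and the comparison with \cite{K1} are in \S 6, and Theorem \ref{sharp} is proved in \S 7.

\section{NC schemes and gluing of quotient categories}

\begin{Defn}[\cite{K1}]
An {\em NC scheme} $\cX$ is a family of algebras $\cR_i$, the {\em charts}, indexed by a poset, with transitive homomorphisms $\cR_i\to\cR_j$ for $i<j$.
These are required to be flat on both sides and to satisfy $\cR_j\otimes_{\cR_i}\cR_j\cong\cR_j$ under multiplication.
A {\em quasi-coherent module} is a family of right $\cR_i$-modules $M_i$ with transitive isomorphisms $M_i\otimes_{\cR_i}\cR_j\cong M_j$.
It is {\em coherent} when each $M_i$ is finitely generated.
\end{Defn}

We call $\cX$ {\em noetherian} if the poset is finite and the charts are left and right noetherian.
It is an {\em NC deformation of $X$} over $B$ if it is a diagram of flat $B$-algebras whose reduction modulo $\m$ is identified with a diagram of coordinate rings of affine open subsets of $X$, on which the quasi-coherent modules are the quasi-coherent sheaves of $X$.
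A sheaf on $X$ is then a module on $\cX$ killed by $\m$.
An equivalence $D^b(\coh(\cX))\to D^b(\md\cS)$ {\em extends} $\Phi$ if it is $B$-linear and the square which it forms with $\Phi$ and the two restrictions of scalars commutes up to isomorphism.

We recall some facts on a Grothendieck category $\cG$ (\cite{Gabriel}).
Its localizing subcategories form a distributive lattice, whose join we denote by $\vee$.
Let $\cC$ be one of them.
The quotient functor $\cG\to\cG/\cC$ has a fully faithful right adjoint.
Its image consists of the {\em $\cC$-closed} objects, those $M$ with $\Hom(\cC,M)=\Ext^1(\cC,M)=0$.
The injective objects of $\cG/\cC$ are the injective objects of $\cG$ with no non-zero subobject in $\cC$.
The derived category of $\cG/\cC$, bounded or not, is the quotient of that of $\cG$ by the complexes with cohomology in $\cC$ (cf.\ \cite{Miyachi}).

The next proposition assumes no compatibility between the localizations.

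\begin{Prop}\label{redundant}
Let $\cC_1,\dots,\cC_\nu$ be localizing subcategories of $\cG$, any $e+1$ of which have zero intersection, and assume $\nu\ge3e+1$.
For $\emptyset\ne J\subset\{1,\dots,\nu\}$ put $\cG_J=\cG/\bigvee_{a\in J}\cC_a$.
Let $\varprojlim_J\cG_J$ be the category of families $M_J\in\cG_J$ with transitive isomorphisms $M_J\cong M_{J'}$ in $\cG_{J'}$ for $J\subset J'$.
Then the natural functor $\rho:\cG\to\varprojlim_J\cG_J$ is an equivalence.
\end{Prop}

\begin{proof}
For an injective object $E$, let $\tau_aE$ be its largest subobject in $\cC_a$, and put $K(E)=\{a\mid\tau_aE\ne0\}$.
Let $\mathcal I$ be the full subcategory of injective objects with $|K(E)|\le e$.

Every injective object is a finite direct sum of objects of $\mathcal I$.
Indeed, splitting off injective hulls of the $\tau_a$ one after another, we decompose it into summands $E$ in which each $\tau_aE$ is zero or essential.
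If $e+1$ of them are essential, then their intersection is both essential and zero, so $E=0$.

Let $M=(M_J)$ be a family and $E\in\mathcal I$.
If $J\cap K(E)=\emptyset$, then $E$ is an injective object of $\cG_J$.
The gluing isomorphisms identify the groups $\Hom(M_J,E)$ for all such $J$ with the one for the largest such $J$.
Call this group $h_M(E)$.
A morphism $E\to E'$ in $\mathcal I$ induces $h_M(E)\to h_M(E')$ by means of any $J$ disjoint from $K(E)\cup K(E')$.
Comparison with the largest such $J$ shows that the choice does not matter.
For three objects $E,E',E''$ there is a non-empty $J$ disjoint from $K(E)\cup K(E')\cup K(E'')$, because $\nu>3e$.
Hence $h_M$ respects compositions.
It extends to an additive functor on all injective objects of $\cG$, and its restriction to those of $\cG_J$ is $\Hom(M_J,\bullet)$.

In an abelian category with enough injectives, morphisms $N\to N'$ correspond bijectively to natural transformations $\Hom(N',\bullet)\to\Hom(N,\bullet)$ of functors on injective objects.
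Applying this in every $\cG_J$, we get
\[
\Hom(M,M')\cong\operatorname{Nat}(h_{M'},h_M).
\]
Since $h_{\rho N}=\Hom(N,\bullet)$ for $N\in\cG$, the functor $\rho$ is fully faithful.
By Yoneda's lemma we also have $\Hom(M,\rho E)=h_M(E)$ for injective $E$.

Embed each $M_{\{a\}}$ in an injective object $E_a$ of $\cG_{\{a\}}$.
By the last formula these embeddings define a morphism $M\to\rho(\bigoplus_aE_a)$.
It is a monomorphism in every $\cG_{\{a\}}$, hence in every $\cG_J$.
Doing the same with its cokernel, we write $M$ as the kernel of a morphism $\rho E\to\rho E'$.
As $\rho$ is full and exact, $M$ lies in its essential image.
\end{proof}

We also need a simple case of Gabriel's gluing of two quotients (cf.\ \cite{Gabriel}, \cite{AS}).

\begin{Lem}\label{two}
Let $\cC_1,\cC_2\subset\cG$ be localizing subcategories such that $\Ext^p(\cC_1,\cC_2)=\Ext^p(\cC_2,\cC_1)=0$ for all $p\ge0$.
Then
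\[
\cG\cong\cG/\cC_1\times_{\cG/(\cC_1\vee\cC_2)}\cG/\cC_2 .
\]
\end{Lem}

\begin{proof}
By the vanishing, $\cC_1\vee\cC_2$ consists of the direct sums of an object of $\cC_1$ and an object of $\cC_2$.
An object of the fiber product is a diagram $M_1\to M_{12}\leftarrow M_2$ of objects closed for $\cC_1$, $\cC_1\vee\cC_2$, $\cC_2$ respectively, whose arrows have kernels and cokernels in $\cC_1\vee\cC_2$.

Let $K$ and $K'$ be the kernel and the cokernel of $M_1\to M_{12}$.
Since $M_1$ is $\cC_1$-closed, $K\in\cC_2$.
For $C\in\cC_1$ we have injections
\[
\Hom(C,K')\to\Ext^1(C,M_1/K)\to\Ext^2(C,K)=0,
\]
so $K'\in\cC_2$.
Thus $M_1\to M_{12}$ is invertible modulo $\cC_2$, and likewise $M_2\to M_{12}$ is invertible modulo $\cC_1$.
Therefore $M_1\times_{M_{12}}M_2\to M_i$ is invertible modulo $\cC_i$.
This says that the natural functor from $\cG$ has a right adjoint with invertible counit.
The functor is exact, and it is conservative because $\cC_1\cap\cC_2=0$.
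So the unit is invertible too.
\end{proof}

\section{Lifting an ample sequence}

\subsection{A covering of $X$}

The words \lq\lq graded'' and \lq\lq homogeneous'' will always refer to the weights of $k^*$.
Let $d=\dim X$ and $\nu=6d+1$.

\begin{Lem}\label{cover}
There are an equivariant ample line bundle $L$, invariant closed subsets
\[
\emptyset=Z_0^-\subset\dots\subset Z_r^-,\qquad Z_0^+\supset\dots\supset Z_r^+=\emptyset,
\]
and non-zero homogeneous sections $f_{i,a}\in H^0(L)$ for $0\le i\le r$, $1\le a\le\nu$, such that:

(1) $A=\bigoplus_{n\ge0}A_n$, $A_n=H^0(L^n)$, is generated by $A_1$ over $R$, and $H^p(L^n)=0$ for $p>0$, $n\ge0$.

(2) $Z_{i+1}^-\cap Z_i^+=\emptyset$ for $0\le i<r$.

(3) For fixed $i$, the common zero set of any $d+1$ of the $f_{i,a}$ is $Z_i:=Z_i^-\sqcup Z_i^+$.
\end{Lem}

\begin{proof}
Take an equivariant ample $L$ satisfying (1), and non-zero homogeneous generators of $A_1$ over $R$.
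After a twist by a character, their smallest weight is $0$.
Let $r$ be the largest.
Say that an element of $A_n$ of weight $w$, with $n>0$, has slope $w/n$.
For $x\in X$, let $I(x)$ be the set of slopes of sections which do not vanish at $x$.
It contains an integer in $[0,r]$, and it is convex in $\mathbf Q$ because sections can be multiplied.
Put
\[
Z_i^-=\{x\mid I(x)\subset(-\infty,i)\},\qquad Z_i^+=\{x\mid I(x)\subset(i,\infty)\}.
\]
These are closed, $Z_0^-=Z_r^+=\emptyset$, and (2) holds.

By convexity, $Z_i$ is the common zero set of the sections of slope $i$, and it does not contain the generic point.
For a sufficiently divisible $l$, each $Z_i$ is the base locus of a finite dimensional space of sections of $L^l$ of weight $li$.
General members $f_{i,1},\dots,f_{i,\nu}$ of this space satisfy (3).
Finally we replace $L$ by $L^l$.
\end{proof}

\subsection{Complete modules}

For a graded $B$-module $M$ we write $\bar M=M/\m M$ and $\Gr M=\bigoplus_j\m^jM/\m^{j+1}M$.
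We call $M$ {\em complete} if $M_w=\varprojlim_j(M/\m^jM)_w$ for all $w$.
Since $B$ is noetherian, the complete flat modules are exactly the completions, weight by weight, of the graded free modules.
They satisfy $\Gr M=\Gr B\otimes_k\bar M$.
A graded homomorphism between two of them is bijective if its reduction is.

\begin{Lem}\label{Nakayama}
Let $C$ be a complex of complete graded $B$-modules.

(1) If $\Gr C$ is acyclic, then so is $C$.

(2) If the terms are flat and $H^p(\bar C)=0$, then $H^p(C)=0$ and $H^{p-1}(C)\to H^{p-1}(\bar C)$ is surjective.

(3) If the terms are flat and $H^p(\bar C)=0$ for all $p\ne0$, then $C$ is the direct sum of $H^0(C)$ and a contractible complex.
The module $H^0(C)$ is complete and flat, with reduction $H^0(\bar C)$.
\end{Lem}

\begin{proof}
(1) follows by successive approximation.
If the terms are flat, we identify $C$ with the completion of $B\otimes_k\bar C$, with a differential perturbed by a map which raises the $\m$-adic order.
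Choose a graded contraction of $\bar C$ onto its cohomology.
The series in the homological perturbation lemma converge.
So $C$ is homotopy equivalent to a complex whose $p$-th term is the completion of $B\otimes_kH^p(\bar C)$ and whose differential vanishes modulo $\m$.
This gives (2) and (3).
\end{proof}

\begin{Defn}
A {\em complete deformation of $A$ as a $\mathbf Z$-algebra} is a family $\cA$ of complete flat graded $B$-modules $\cA_{nm}$, for integers $n\le m$, with associative graded $B$-bilinear products $\cA_{nm}\times\cA_{ml}\to\cA_{nl}$, units $e_n\in\cA_{nn}$, and multiplicative identifications $\bar\cA_{nm}=A_{m-n}$.
\end{Defn}

An $\cA$-module is a sum $M=\bigoplus_{n\in\mathbf Z}M_n$ with right actions $M_n\times\cA_{nm}\to M_m$.
We call $n$ the {\em level}, and $M_{\ge n}$ is the submodule of levels at least $n$.
A module need not be graded by weights.
The free modules are the sums of the $e_n\cA=\bigoplus_m\cA_{nm}$.

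\begin{Lem}\label{noether}
Let $\Lambda$ be a complete deformation $\cS$ or $\cA$, and let $M$ be a finitely generated right or left $\Lambda$-module.

(1) $M$ is noetherian.

(2) If $M$ is graded, then it is complete.
In particular $\bar M=0$ implies $M=0$.

(3) If $N\subset M$ are graded, then $N\cap\m^jM\subset\m N$ for some $j$.
\end{Lem}

\begin{proof}
Let $Q$ be a finitely generated graded free module and $N\subset Q$ a graded submodule.
Then $\Gr Q$ is finite over the commutative noetherian ring $\Gr B\otimes R$ or $\Gr B\otimes A$.
Choose finitely many homogeneous $x_i\in N\cap\m^{j_i}Q$ whose initial forms generate the initial forms of $N$.
By successive approximation, a homogeneous element of $\m^jQ$ in the closure of $N$ has the form $\sum x_ic_i$ with $c_i\in\m^{\max(j-j_i,0)}\Lambda$.
Hence $N$ is finitely generated and closed, and $N\cap\m^jQ\subset\m N$ for $j>\max j_i$.
Writing $M$ as a quotient of $Q$, we obtain (2) and (3).

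If $N\subset Q$ is not graded, the components of highest weight of its elements span a graded submodule.
Choose finitely many elements of $N$ whose highest components generate it.
They generate $N$, by induction on the highest weight, because the weights of $Q$ are bounded below in each level.
\end{proof}

\subsection{The $\mathbf Z$-algebra of $\cS$}

By a {\em projective complex} we mean a bounded above complex of finitely generated graded projective modules.
For two such complexes, $\Hom^\bullet$ is the direct sum over all weights of the complexes of homogeneous maps.
It computes the ungraded $\Ext$ groups when the second complex has bounded cohomology.

\begin{Lem}\label{lift}
Let $\Lambda$ be $\cS$ or $\cA$.

(1) Let $\cP,\cP'$ be projective complexes over $\Lambda$ with $\Ext^p(\bar\cP,\bar\cP')=0$ for $p\ne0$.
Then the conclusions of Lemma \ref{Nakayama} (3) hold for $\Hom^\bullet(\cP,\cP')$.

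(2) A projective complex $P$ over $\bar\Lambda$ with $\Ext^p(P,P)=0$ for $p\ne0$ is the reduction of a projective complex $\cP$ with non-zero terms in the same degrees.
If $\cP'$ is another projective complex, any graded quasi-isomorphism $P\to\bar\cP'$ lifts, up to homotopy, to a quasi-isomorphism $\cP\to\cP'$.
\end{Lem}

\begin{proof}
(1) The terms of $\Hom^\bullet(\cP,\cP')$ are graded products of complete flat modules.
Over a noetherian ring such products are complete and flat, and commute with reduction.

(2) The terms of $P$ lift, because idempotent matrices lift by completeness.
Suppose that a lift $\partial$ of the differential satisfies $\partial^2\equiv0$ modulo $\m^j$.
Then $\partial^2$ gives a $2$-cocycle of weight $0$ in $\m^j/\m^{j+1}\otimes\Hom^\bullet(P,P)$.
It is a coboundary, so we can change $\partial$ by a term of order $j$ to get $\partial^2\equiv0$ modulo $\m^{j+1}$.
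These corrections converge.
A quasi-isomorphism lifts to a morphism by (1), and its cone is acyclic by Lemma \ref{Nakayama}.
\end{proof}

Fix $c$ such that $R\Hom(T,L^n)$ and $R\Hom(L^n,T)$ have cohomology in degrees $[-c,c]$ for all $n\in\mathbf Z$.
Represent the perfect object $\Phi(L^{-n})$ by a bounded projective complex $P_n$ in degrees $\le c$.
For $n\le m$ we have $R\Hom(P_m,P_n)=A_{m-n}$ by Lemma \ref{cover} (1).
Given $\cS$, Lemma \ref{lift} provides lifts $\cP_n$ of the $P_n$, and
\begin{equation}\label{Zalg}
\cA_{nm}=H^0\Hom^\bullet_{\cS}(\cP_m,\cP_n)\qquad(n\le m)
\end{equation}
is a complete deformation of $A$ as a $\mathbf Z$-algebra.
Up to isomorphism it depends only on $\cS$.

\section{NC deformation of CCR}

In this section $\cA$ is any complete deformation of $A$ as a $\mathbf Z$-algebra.
A {\em section} means a non-zero homogeneous element of some $A_l$ with $l>0$.

\subsection{Ore localizations}

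For a finitely generated graded $\cA$-module $M$, let $\Supp M\subset X$ be the support of the coherent sheaf defined by $\bar M$.
For a section $f\in A_l$ with zero set $V(f)$, let $\Sigma_f$ be the set of all homogeneous $s\in\cA_{n,n+lq}$, for $n\in\mathbf Z$ and $q\ge0$, such that $\bar s=f^q$.
For a non-empty finite set $F$ of sections, let $\Sigma_F$ consist of the composable products of elements of the $\Sigma_f$, $f\in F$.
Let $X_F$ be the affine open subset where no member of $F$ vanishes.
A module $M$ is {\em $\Sigma_F$-torsion} if each $x\in M_n$ is killed by an element of $\Sigma_F\cap e_n\cA$.

\begin{Lem}\label{Ore}
Let $M$ be a finitely generated graded $\cA$-module.

(1) $\Supp N\subset\Supp M$ for every graded submodule $N$.

(2) $M$ is $\Sigma_f$-torsion if and only if $\Supp M\subset V(f)$.

(3) $\Sigma_F$ consists of non-zero-divisors, and satisfies the left and right Ore conditions.
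\end{Lem}

\begin{proof}
(1) By Lemma \ref{noether} (3), $\bar N$ is a subquotient of some $M/\m^jM$.
The latter has a finite filtration by quotients of sums of shifts of $\bar M$.

(2) Necessity is clear.
Assume $\Supp M\subset V(f)$, and let $x\in M_n$ be homogeneous.
By (1), a power of $f$ kills the class of $x$ in $x\cA/x\m\cA$.
So $xs=xy$ for some $s\in\Sigma_f$ and some $y\in\m\cA$ with the same levels and weight as $s$.
Then $s-y\in\Sigma_f$ kills $x$.
For a general $x$ we kill the homogeneous components one at a time.

(3) An element of $\Sigma_f$ acts injectively on $\Gr\cA$ from either side, hence on $\cA$.
For $s\in\Sigma_f\cap e_n\cA$, the module $e_n\cA/s\cA$ has support in $V(f)$.
By (2), for each $x\in\cA_{nm}$ there is $s'\in\Sigma_f\cap e_m\cA$ with $xs'\in s\cA$.
This is the right Ore condition for $\Sigma_f$.
It passes to products: if $xs_1'=s_1y$ and $ys_2'=s_2z$, then $xs_1's_2'=s_1s_2z$.
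The left condition is proved in the same way with left modules.
\end{proof}

Let $\cA_F=\cA[\Sigma_F^{-1}]$ be the category of fractions, and put
\[
\cR_F=(\cA_F)_{00},\qquad M_F=M\otimes_{\cA}\cA_F .
\]
The functor $M\mapsto M_F$ is exact, and identifies the $\cA_F$-modules with the quotient of the category of $\cA$-modules by the $\Sigma_F$-torsion modules.
Let $\cC_f$ be the localizing subcategory of $\Sigma_f$-torsion modules.
The $\Sigma_F$-torsion modules form $\bigvee_{f\in F}\cC_f$, because $e_n\cA/s_1\cdots s_q\cA$ is an iterated extension of the cokernels of the $s_i$.

\begin{Lem}\label{charts}
Let $F\subset F'$ be non-empty finite sets of sections in $A_1$.

(1) $M\mapsto M_0$ is an equivalence from $\cA_F$-modules to $\cR_F$-modules.

(2) $\cR_F$ is a left and right noetherian flat graded $B$-algebra, and $\bar\cR_F=\mathcal O(X_F)$.

(3) $\cR_F\to\cR_{F'}$ is flat on both sides, and $\cR_{F'}\otimes_{\cR_F}\cR_{F'}\cong\cR_{F'}$.
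\end{Lem}

\begin{proof}
(1) $\Sigma_F$ meets every $\cA_{n,n+1}$.
So there is an invertible element $v_n\in(\cA_F)_{0n}$ for every $n$.

(2) A quotient functor preserves noetherian objects, so $\cR_F$ is noetherian by (1) and Lemma \ref{noether}.
It is the filtered union of the flat modules $\cA_{0m}s^{-1}$, $s\in\Sigma_F\cap\cA_{0m}$.
Its reduction is therefore the union of the $A_m\bar s^{-1}$.

(3) The homomorphism is injective by Lemma \ref{Ore} (3).
An element $xs^{-1}$ of $\cR_{F'}$, with $x,s\in\cA_{0m}$, is the right fraction $(xv_m^{-1})(sv_m^{-1})^{-1}$ of two elements of $\cR_F$.
Similarly it is a left fraction.
Thus $\cR_{F'}$ is the two-sided Ore localization of $\cR_F$ at the elements which become invertible in it.
\end{proof}

\begin{Defn}
Let $\lambda$ run over the sets $\{i\}$ and $\{i,i+1\}$ contained in $\{0,\dots,r\}$, and let $J$ run over the non-empty subsets of $\{1,\dots,\nu\}$.
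We order the pairs $(\lambda,J)$ by inclusion.
We define $\cX$ to be the noetherian NC scheme with charts
\[
\cR_{F(\lambda,J)},\qquad F(\lambda,J)=\{f_{i,a}\mid i\in\lambda,\ a\in J\}.
\]
\end{Defn}

\subsection{Modules with disjoint supports}

For an invariant closed subset $Z\subset X$, let $\cC_Z$ consist of the modules which are sums of homomorphic images, not necessarily graded, of finitely generated graded modules with support in $Z$.
If $Z$ is the common zero set of sections $g_1,\dots,g_q$, then
\begin{equation}\label{CZ}
\cC_Z=\cC_{g_1}\cap\dots\cap\cC_{g_q}.
\end{equation}
Indeed, one inclusion is Lemma \ref{Ore} (2).
Conversely, an element of level $n$ killed by $s_i\in\Sigma_{g_i}$ for each $i$ generates a quotient of $e_n\cA/\sum s_i\cA$, which is graded with support in $Z$.

Hence $\cC_Z$ is localizing, and $\cC_Z\cap\cC_{Z'}=\cC_{Z\cap Z'}$.
A finitely generated graded module with empty support vanishes in high levels, because it is complete.
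So $\cC_\emptyset$ consists of the {\em torsion} modules, those whose finitely generated submodules vanish in high levels.
Let $\cQ$ be the quotient of the category of $\cA$-modules by $\cC_\emptyset$, with quotient functor $\pi$.
It is locally noetherian.
We keep the names $\cC_Z$, $\cC_f$ for the images in $\cQ$.

\begin{Lem}\label{disjoint}
Let $Z,Z'$ be disjoint invariant closed subsets.
Then the following hold in $\cQ$.

(1) $\cC_{Z\cup Z'}=\cC_Z\vee\cC_{Z'}$.

(2) $\Ext^p_{\cQ}(\cC_Z,\cC_{Z'})=0$ for all $p\ge0$.
\end{Lem}

\begin{proof}
We may assume that both sets are non-empty.
Choose finite sets of sections $G$ and $G'$ with common zero sets $Z'$ and $Z$ respectively.
For a module $N$, let $\check C(N)$ be the \v Cech complex whose $p$-th term is the sum of the $N_F$ for $F\subset G\sqcup G'$, $|F|=p+1$.
This is an exact functor of $N$.
If $\m N=0$, it is the ordinary \v Cech complex for an affine covering of $X$.

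Let $N$ be finitely generated and graded.
Apply Serre's theorem to the finite module $\Gr N$ over the commutative noetherian ring $\Gr B\otimes A$.
We get an integer $n_0$, independent of $j$, such that
\begin{equation}\label{Serre}
\Gr^jN\to\check C(\Gr^jN)\ \text{ is a quasi-isomorphism in levels }\ge n_0 .
\end{equation}
The same then holds for every $N/\m^jN$.

(1) Suppose $\Supp N\subset Z\cup Z'$.
If $F$ meets both $G$ and $G'$, then $X_F$ misses $Z\cup Z'$, so $(N/\m^jN)_F=0$.
Hence $\check C(N/\m^jN)$ is the direct sum of the two subcomplexes given by $F\subset G$ and by $F\subset G'$.
This yields graded decompositions of the modules $(N/\m^jN)_{\ge n_0}$, compatible as $j$ varies.
Since $N$ is complete, they come from a decomposition $N_{\ge n_0}=N'\oplus N''$.
The case $j=1$ shows that $\Supp N'\subset Z$ and $\Supp N''\subset Z'$.
Such modules $N$ generate $\cC_{Z\cup Z'}$, so (1) follows.

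(2) First let $M\in\cC_Z$ and $N\in\cC_{Z'}$ be finitely generated and graded.
For $n\ge n_0$, take a resolution $Q^\bullet$ of $M_{\ge n}$ by finitely generated graded free modules with generators in levels $\ge n$.
Only subsets $F\subset G'$ contribute to $\check C(\Gr^jN)$.
For these $(M_{\ge n})_F=0$, so by the exactness of localization
\[
\Ext^p_{\cA}(M_{\ge n},(\Gr^jN)_F)=\Ext^p_{\cA_F}((M_{\ge n})_F,(\Gr^jN)_F)=0 .
\]
By \eqref{Serre}, $\Hom(Q^\bullet,\Gr^jN)$ is acyclic for all $j$.
By Lemma \ref{Nakayama} (1), so is $\Hom(Q^\bullet,N)$.

The torsion submodule of a finitely generated module vanishes in high levels, so an essential extension of a torsion module is torsion.
Thus an injective module is the sum of a torsion one and a torsion-free one, and as in \cite[\S 7]{AZ} we obtain
\[
\Ext^p_{\cQ}(M,N)=\varinjlim_n\Ext^p_{\cA}(M_{\ge n},N)=0 .
\]

Since $M$ is noetherian, $\Ext^p_{\cQ}(M,\bullet)$ commutes with filtered colimits.
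So the vanishing holds for all graded $N\in\cC_{Z'}$.
For an arbitrary $N\in\cC_{Z'}$, make $N[z^{\pm1}]$ a graded module by $(xz^i)y=xyz^{i+w}$, where $y\in\cA$ has weight $w$.
It lies in $\cC_{Z'}$ by \eqref{CZ}, and there is an exact sequence
\[
0\to N[z^{\pm1}]\xrightarrow{z-1}N[z^{\pm1}]\to N\to0 .
\]
This gives the vanishing for $N$.
Finally, an arbitrary $M\in\cC_Z$ is a quotient of a direct sum of finitely generated graded modules in $\cC_Z$, with kernel in $\cC_Z$.
We conclude by induction on $p$.
\end{proof}

\subsection{$\Qcoh(\cX)$}

\begin{Thm}\label{glue}
The functor $M\mapsto((M_F)_0)_F$ is an equivalence $\cQ\cong\Qcoh(\cX)$.
The noetherian objects correspond to the coherent modules, and $\cX$ is an NC deformation of $X$.
\end{Thm}

\begin{proof}
Put $\cC_{\lambda,a}=\bigvee_{i\in\lambda}\cC_{f_{i,a}}$ and $\cC_\lambda=\bigvee_{i\in\lambda}\cC_{Z_i}$.
By Lemma \ref{charts} (1),
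\[
\Qcoh(\cX)=\varprojlim_\lambda\ \varprojlim_J\ \cQ\Big/\bigvee_{a\in J}\cC_{\lambda,a}.
\]
For fixed $i$, any $d+1$ of the $\cC_{f_{i,a}}$ intersect in $\cC_{Z_i}$, by Lemma \ref{cover} (3) and \eqref{CZ}.
If we expand an intersection of $2d+1$ of the $\cC_{\lambda,a}$ by the distributive law, then each term has at least $d+1$ factors with the same $i$.
So this intersection is $\cC_\lambda$.
Proposition \ref{redundant}, with $e=2d$, shows that the inner limit is $\cQ/\cC_\lambda$.

Write $\cC_i^\pm=\cC_{Z_i^\pm}$.
By Lemma \ref{disjoint} (1),
\[
\cC_{\{i\}}=\cC_i^-\vee\cC_i^+,\qquad\cC_{\{i,i+1\}}=\cC_{i+1}^-\vee\cC_i^+ .
\]
By Lemma \ref{disjoint} (2), all $\Ext$ groups between $\cC_{i+1}^-$ and $\cC_i^+$ vanish, in both directions.
They still vanish in $\cQ/\cC_{i+1}^+$.
Indeed $\cC_{i+1}^-$ is left and right orthogonal to $\cC_{i+1}^+\subset\cC_i^+$ in $D^b(\cQ)$, so the quotient does not change morphisms from or to its objects.
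Lemma \ref{two} now gives
\[
\cQ/\cC_{i+1}^+\cong\cQ/\cC_i^+\times_{\cQ/\cC_{\{i,i+1\}}}\cQ/\cC_{\{i+1\}} .
\]
Since $\cC_0^+=\cC_{\{0\}}$ and $\cC_r^+=0$, induction on $i$ shows that the outer limit is $\cQ$.

The restrictions to the charts are finitely many quotient functors which are jointly faithful.
Hence an object is noetherian if and only if it is so on each chart.
For $B=k$ we have $\cQ=\Qcoh(X)$ by Serre's theorem.
With Lemma \ref{charts}, this proves the last assertion.
\end{proof}

Let $\mathfrak a\subset B$ be an ideal.
Taking the objects killed by $\mathfrak a$, we see that $\Qcoh(\cX\otimes_BB/\mathfrak a)$ is the category of $\cA/\mathfrak a\cA$-modules modulo torsion.

\section{Derived equivalence}

Now let $\cA$ be the $\mathbf Z$-algebra \eqref{Zalg} of a complete deformation $\cS$.
The truncated complexes $\mathcal E_{nm}=\tau_{\le0}\Hom^\bullet(\cP_m,\cP_n)$, $n\le m$, form a DG category $\mathcal E$.
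By Lemma \ref{lift} (1), their terms are complete and flat, their formation commutes with base change, and $\mathcal E\to\cA$ is a quasi-isomorphism.
We identify the unbounded derived categories $D(\mathcal E)=D(\cA)$.
The sum $\cP=\bigoplus_n\cP_n$ is an $\mathcal E$-$\cS$-bimodule, so we have adjoint functors
\[
\begin{split}
&\Psi:D(\cA)\to D(\cS),\qquad\Psi(N)=N\otimes^{\mathbf L}_{\mathcal E}\cP,\\
&\Gamma:D(\cS)\to D(\cA),\qquad\Gamma(M)=\textstyle\bigoplus_n\Hom^\bullet(\cP_n,M).
\end{split}
\]
Both commute with direct sums and with $\otimes_B^{\mathbf L}k$, and take graded complexes to graded complexes.
Since $\Psi(e_n\cA)=\cP_n$, we have $\Psi(D^{\le0})\subset D^{\le c}$.
Using free resolutions, we see that $\Psi$ preserves the property of being bounded above with finitely generated cohomology modules.

When $B=k$, the functor $\Gamma\Phi$ is $\bigoplus_nR\Gamma(X,\bullet\otimes L^n)$, since $\Phi$ comes from a quasi-equivalence of DG categories.
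Its left adjoint $\Phi^{-1}\Psi$ is therefore the sheafification.
So in this case $\Psi$ kills torsion modules and the counit $\Psi\Gamma\to\mathrm{Id}$ is invertible.

\begin{Lem}\label{adjoint}
(1) The cone of the unit $N\to\Gamma\Psi N$ has torsion cohomology for every $N$.

(2) $\Psi N=0$ if $N$ has torsion cohomology.

(3) $\cN=\Gamma(\cS)_{\ge0}$ has bounded and finitely generated cohomology.

(4) The counit $\Psi\Gamma\to\mathrm{Id}$ is invertible.
\end{Lem}

\begin{proof}
(1) For $N=e_n\cA$ the unit is a quasi-isomorphism in levels $\ge n$.
The objects satisfying (1) are closed under shifts, cones and direct sums, so all objects do.

(2) The graded module $K_n=e_n\cA/(e_n\cA)_{\ge n+1}$ is flat over $B$, and $\bar K_n$ is torsion.
So $\Psi(K_n)\otimes_B^{\mathbf L}k=0$.
If $\Psi(K_n)$ were non-zero, its highest cohomology would be a finitely generated graded module with zero reduction, contrary to Lemma \ref{noether} (2).
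Thus $\Psi(K_n)=0$.

A module concentrated in level $n$ has a left resolution by sums of copies of $K_n$, so $\Psi$ kills it.
Then $\Psi$ kills the finitely generated torsion modules, which are finite extensions of such modules.
It kills all torsion modules, which have left resolutions by sums of finitely generated ones.
If $N$ has torsion cohomology, it follows that $\Psi(\tau_{\le p}N)$ is independent of $p$.
This object lies in $D^{\le p+c}$, so it is zero.
Since $N$ is the homotopy colimit of its truncations, $\Psi N=0$.

(3) The reduction of $\Gamma(\cS)_n$ is $R\Gamma(X,T\otimes L^n)$.
By Lemma \ref{Nakayama} (2), the cohomology of $\Gamma(\cS)$ lies in degrees $[-c,c]$.
The cohomology of $\bar\cN$ is finitely generated over $A$ by Serre's theorem.

Let $p$ be its highest degree.
By Lemma \ref{Nakayama} (2), homogeneous generators of $H^p(\bar\cN)$ lift to cocycles of $\cN$.
They define a morphism to $\cN$ from a finite sum of modules $e_n\mathcal E[-p]$.
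Its cone again has complete flat terms, and its reduction has finitely generated cohomology, now in degrees $<p$.
So the cone itself lies in $D^{<p}$.
Repeating this, we approximate $\cN$ by perfect objects down to any given degree.
Hence its cohomology is finitely generated.

(4) The cokernel of $\cN\to\Gamma(\cS)$ is torsion, so $\Psi\Gamma(\cS)=\Psi\cN$ by (2).
By (3), the cone of $\Psi\cN\to\cS$ is a bounded above graded complex with finitely generated cohomology.
Its derived reduction vanishes by the case $B=k$, so it is zero as in (2).
Since $\cS$ generates $D(\cS)$, the counit is invertible everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
By Lemma \ref{adjoint} (1), (2), (4), the functor $\Psi$ induces an equivalence $D(\cQ)\to D(\cS)$ with quasi-inverse $\pi\Gamma$.
It remains to compare the finiteness conditions.

Since $\Gamma(\cS)\in D^{\le c}$, we have $\Gamma(D^{\le0})\subset D^{\le c}$.
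Since the $\cP_n$ lie in degrees $\le c$, we have $\Gamma(D^{\ge0})\subset D^{\ge-c}$.
For a finitely generated $\cS$-module $M$, a free resolution and Lemma \ref{adjoint} (3) now show that $\pi\Gamma M$ has bounded noetherian cohomology.

Conversely, a noetherian object of $\cQ$ is $\pi N$ for a finitely generated module $N$.
Then $\Psi N$ is bounded above with finitely generated cohomology, and
\[
H^p(\Psi N)=\Hom_{D(\cQ)}(\pi\cN,\pi N[p])=0\qquad(p<-c).
\]
In a locally noetherian category, the complexes with bounded noetherian cohomology form the bounded derived category of the noetherian objects.
So Theorem \ref{glue} gives $D^b(\coh(\cX))\cong D^b(\md\cS)$.

For an ideal $\mathfrak a$, define $\Psi_{\mathfrak a}$ and $\Gamma_{\mathfrak a}$ by the bimodule $\cP/\mathfrak a\cP$.
By flatness, $\mathcal E/\mathfrak a\mathcal E$ is quasi-isomorphic to $\cA/\mathfrak a\cA$, and $\cP/\mathfrak a\cP=(\mathcal E/\mathfrak a\mathcal E)\otimes^{\mathbf L}_{\mathcal E}\cP$.
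Hence restriction of scalars carries $\Psi_{\mathfrak a}$, $\Gamma_{\mathfrak a}$ and their unit and counit to those of $\Psi$, $\Gamma$.
It detects isomorphisms, torsion, boundedness and finite generation.
So $\Psi_{\mathfrak a}$ also induces an equivalence of the bounded derived categories.
For $\mathfrak a=\m$ this equivalence is $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
For large $n$, the complex $\bar\cN_n$ has cohomology only in degree $0$.
By Lemma \ref{Nakayama} (3), $\mathcal T=\pi\cN$ is a graded coherent module, flat over $B$, with reduction $T$.
Every chart is a localization of one with $F=\{f\}$, so we consider only these.

A finitely generated graded $\cR_F$-module with zero reduction is the localization of a finitely generated graded $\cA$-module supported in $V(f)$.
It is therefore zero by Lemma \ref{Ore} (2).
Take a graded exact sequence $0\to K\to Q\to\mathcal T_F\to0$ with $Q$ free of finite rank.
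Its reduction is split exact.
Lift a graded retraction $\bar Q\to\bar K$ to $Q\to K$.
The composite $K\to K$ is surjective, because its cokernel has zero reduction.
It is then bijective, because $K$ is noetherian.
So the sequence splits.
\end{proof}

\section{Comparison of the deformations of $X$ and $S$}

\subsection{Formal deformations}

Let $F$ run over all non-empty subsets of $\{f_{i,a}\}$.
The $X_F$ form an affine covering of $X$ which is closed under intersections.
A {\em graded formal NC deformation} of $X$ is a system of graded NC deformations $(\cR_F^{(j)})_F$ of this covering over the Artin rings $B/\m^j$, in the sense of \cite{K2}, compatible as $j$ varies.
The {\em formal completion} of our $\cX$ is the system $(\cR_F/\m^j\cR_F)$.

\begin{proof}[Proof of Theorem \ref{main} (3)]
We show that each of the two assignments
\[
\cS\mapsto\cA\mapsto(\cR_F/\m^j\cR_F)
\]
is bijective on isomorphism classes.
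Both commute with completed base change, by Lemma \ref{lift} and the universal property of localization.

{\em The second assignment.}
Let a graded formal NC deformation be given.
The obstruction to lifting a line bundle by one order lies in $\m^j/\m^{j+1}\otimes H^2(\mathcal O_X)$, and the ambiguity lies in $\m^j/\m^{j+1}\otimes H^1(\mathcal O_X)$ (\cite[\S 5]{K2}); for graded lifts one takes the parts of weight $0$.
So $L^{-n}$ lifts to a compatible system of graded locally free modules $\mathcal L_n^{(j)}$, unique up to isomorphism.
For $n\le m$, apply Lemma \ref{Nakayama} (3) over $B/\m^j$ to the \v Cech complex computing $\Hom(\mathcal L_m^{(j)},\mathcal L_n^{(j)})$.
We find that these modules are flat over $B/\m^j$ and compatible with reduction.
Their limits, taken weight by weight, form a complete deformation $\cA$.

Restriction to the chart $F$ inverts the elements of $\Sigma_F$.
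So it defines a homomorphism $\cR_F/\m^j\cR_F\to\cR_F^{(j)}$.
This is the identity modulo $\m$, hence an isomorphism by flatness.
If the formal deformation comes from some $\cA'$, we can take the $\mathcal L_n^{(j)}$ to be the localizations of $e_n\cA'/\m^je_n\cA'$.
Left multiplication then gives $\cA'\to\cA$, which is an isomorphism for the same reason.

{\em The first assignment.}
Let $\cA$ be given.
The functor $\Gamma_+=\bigoplus_{n\ge0}R\Gamma(X,\bullet\otimes L^n)$ is right adjoint to the sheafification of $A$-modules in levels $\ge0$, with invertible counit.
So it is fully faithful (cf.\ \cite{Orlov}).
Hence $\Gamma_+T$ has endomorphism algebra $S$ and no other self-extensions.
By Lemma \ref{lift}, a free resolution of it lifts uniquely to a projective complex $\cN$ over $\cA$, and $\cS=H^0\Hom^\bullet(\cN,\cN)$ is a complete deformation of $S$.

Replacing $\cS$ by the quasi-isomorphic DG algebra $\tau_{\le0}\Hom^\bullet(\cN,\cN)$, we obtain a fully faithful functor $\bullet\otimes^{\mathbf L}_{\cS}\cN$ on perfect complexes.
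Its reduction is $\Gamma_+\Phi^{-1}$.
For $n\le0$, both $\cP_n\otimes^{\mathbf L}_{\cS}\cN$ and $(e_n\cA)_{\ge0}$ are lifts of $\Gamma_+(L^{-n})$, so they are isomorphic by Lemma \ref{lift} (2).
Left multiplication therefore gives multiplicative maps
\[
\cA_{nm}\to\Hom(\cP_m,\cP_n)\qquad(n\le m\le0).
\]
They are the identity modulo $\m$, hence bijective.
Thus $\cA$ and the $\mathbf Z$-algebra of $\cS$ agree in levels $\le0$.
The algebras $\cR_F$ can be computed by left fractions, which involve only these levels.
So the two $\mathbf Z$-algebras give the same formal deformation, and they are isomorphic by the first part of the proof.

If $\cA$ comes from some $\cS'$, then $\Gamma(\cS')_{\ge0}$ is a lift of $\Gamma_+T$ by Lemma \ref{adjoint} (3).
The action of $\cS'$ on it defines a homomorphism $\cS'\to\cS$.
This is the identity modulo $\m$, hence an isomorphism.
\end{proof}

\subsection{Uniqueness of the abelian category}

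Let $\cX'$ be a noetherian NC deformation of $X$, and let $\Phi':D^b(\coh(\cX'))\to D^b(\md\cS)$ be an equivalence extending $\Phi$.
Call an object {\em gradable} if its image is isomorphic to a complex of graded modules.
We say that $\Phi'$ {\em respects the grading} if the cohomology modules of gradable objects are gradable, and every coherent module is a quotient of a gradable one.
The equivalence of \S 5 respects the grading, because $\Psi$ and $\Gamma$ preserve graded complexes.

\begin{Prop}\label{unique}
If $\Phi'$ respects the grading, then $\coh(\cX')$ and $\coh(\cX)$ have the same essential image in $D^b(\md\cS)$.
\end{Prop}

\begin{proof}
Let $H$ be a gradable coherent module with $H=\m H$.
The Artin--Rees lemma holds for a centrally generated ideal of a noetherian ring (\cite[\S 4.2]{MR}).
So all subquotients $N$ of finite sums of copies of $H$ satisfy $N=\m N$.
Hence the Koszul complex of $H$ on homogeneous generators of $\m$ is acyclic.
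By $B$-linearity the same holds for $\Phi'H$, and $\Phi'H=0$ by Lemma \ref{noether} (2).
Thus $H=0$.

Apply this to the highest cohomology of a gradable object $M$.
We see that $M\in D^{\le0}$ if and only if $\Hom(\Phi'M,\Phi(\mathcal F)[p])=0$ for all $\mathcal F\in\coh(X)$ and $p<0$.
Since gradable modules generate, $D^{\ge1}$ is the right orthogonal of the gradable objects of $D^{\le0}$.
This describes the $t$-structure in terms of $\cS$ and $\Phi$ alone.
\end{proof}

\begin{Rem}\label{An}
In the notation of \cite{K1}, give $u,v$ weight $1$, the parameters weight $2$, and $x_i,y_i$ the weights $2i+1-n$, $n+1-2i$.
Then the charts, the divisorial sheaves and the tilting module of that paper are graded.
After shifting the summands of the tilting module, the isomorphism of its endomorphism algebra with $\cS$ is graded.
It is shown there that the divisorial sheaves generate.
So Proposition \ref{unique} applies, and the NC scheme of \cite{K1} has the same category of coherent modules as ours.
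\end{Rem}

\section{Counterexamples for $A_1$}

Let $E\subset X$ be the exceptional curve.
Here $T=T_0\oplus T_1$, where $T_0=\mathcal O_X$ and $T_1$ has degree $1$ on $E$.
The elements $u,v\in S$ give maps $T_0\to T_1$, which generate $T_1$, and maps $T_1\to T_0$.
In both proofs we suppose that $\Phi'$ is an equivalence extending $\Phi$.

\begin{proof}[Proof of Theorem \ref{sharp} (1)]
Let
\[
\cS=k[t]\langle u,v,g\rangle/(uv-vu,\ gu+ug,\ gv+vg,\ g^2-1-tuv).
\]
This algebra is free over $k[t,u,v]$ with basis $1,g$, it is finite over its central subring $R[t]$, and $\cS/t\cS=S$.
The fraction field of $R[t]$ is $K=k(t,a,b)$, where $a=u^2$ and $b=1+tuv$.
Then $\cS\otimes_{R[t]}K$ is the quaternion algebra $(a,b)$.
It is a division algebra, because $t,a,b$ are algebraically independent.
So every finitely generated $\cS$-module has rank divisible by $4$ over $R[t]$.

Let $M$ be the image under $\Phi'$ of the structure module $(\cR_i)$ of $\cX$.
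The cone of $t:M\to M$ is $\Phi(\mathcal O_X)$, a module of rank $2$ over $R$.
Localizing at the discrete valuation ring $R[t]_{(t)}$, we get $\sum_p(-1)^p\operatorname{rank}H^p(M)=2$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (2)]
Let $x\in E$ be the point where $u:T_0\to T_1$ vanishes.
Then $u/v$ and $v^2$ are local coordinates at $x$, and $v^2$ defines $E$.
Let $\cR$ be a chart deforming an open set $U$ containing $x$.
We assume that $\cR$ is finitely generated and derive a contradiction.

{\em Step 1: a relation in the local ring.}
The maximal ideal of $x$ in $\cR$ is generated by a centralizing sequence which starts with $t$.
In a noetherian ring such a maximal ideal has the Artin--Rees property and is left and right localizable (\cite[\S 4.2]{MR}).
Let $(O,\mathfrak n)$ be the localization.
It is noetherian, and its one-sided ideals are $\mathfrak n$-adically closed.
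The element $t$ is a non-zero-divisor and $O/tO=\mathcal O_{X,x}$, so $O$ is a domain.

Put $\mathcal T=\Phi'^{-1}(\cS)$.
There is a triangle $\mathcal T\xrightarrow{t}\mathcal T\to T$ in which both arrows commute with the action of $\cS$.
On our chart, $t$ is surjective on the noetherian module $H^1(\mathcal T)$, hence injective.
So $H^0(\mathcal T)$ has no $t$-torsion and has reduction $T|_U$.
The idempotents of $k[G]$ decompose $H^0(\mathcal T)\otimes_{\cR}O$ as $M_0\oplus M_1$.
Both summands are free of rank $1$ by Nakayama's lemma.

Choose bases so that $u,v:M_0\to M_1$ are the left multiplications by $s$ and $1$.
Let $u,v:M_1\to M_0$ be the left multiplications by $q$ and $w$.
Then $s,w$ lift $u/v,v^2$.
The relation $vu-uv=tu^2$ reads $ws=q(1+ts)$ on $M_0$ and $sw=(1-ts)q$ on $M_1$.
Eliminating $q$, we obtain $ws-sw=2tsws$, that is,
\[
ws=\frac{s}{1-2ts}\,w,\qquad sw=w\,\frac{s}{1+2ts}.
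\]

Each $O/\mathfrak n^j$ is generated by $t,s,w$.
Since one-sided ideals are closed, these relations imply that $wO=Ow$ and that $D=O/wO$ is commutative.
The element $t$ is a non-zero-divisor on $D$, because $w$ is one on $O/tO$, and $D/tD=\mathcal O_{E,x}$.
So $D$ is a regular local ring with completion $k[[t,s]]$.
The rule $wy=\sigma(y)w$ defines an automorphism $\sigma$ of $O$ and of $D$, with
\[
\sigma(t)=t,\qquad\sigma(s)=s/(1-2ts).
\]

{\em Step 2: $\sigma$ preserves an affine curve.}
Let $C$ and $\mathfrak p$ be the image and the kernel of $\cR\to D$.
Then $C$ is a finitely generated commutative domain, and $D$ is its localization at a maximal ideal.
So its fraction field $K$ is a function field of one variable over $k(t)$.

The image of $\mathfrak p$ in $Ow/Ow^2=Dw$ has the form $Nw$ for a $C$-submodule $N\subset D$.
It is non-zero because $O\mathfrak p=Ow$, and finitely generated because $\cR$ is left noetherian.
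Since $\mathfrak p$ is also a right ideal, $N\sigma(C)\subset N$.
Hence $\sigma(C)$ is integral over $C$.

Let $C'$ be the integral closure of $k(t)C$ in $K$.
It is the coordinate ring of a normal affine curve over $k(t)$, and $\sigma(C')\subset C'$.
The automorphism $\sigma$ of $K$ therefore permutes the finitely many places at infinity of this curve.
Bounding the orders of the poles, we see that $C'$ is a union of finite dimensional $\sigma$-stable $k(t)$-subspaces $W$.

{\em Step 3: the contradiction.}
The normal ring $D[1/t]$ contains $k(t)C$, so $C'\subset k((t))[[s]]$.
For $j\ge1$ we have
\[
(\sigma-1)s^j=2jts^{j+1}+\text{higher terms}.
\]
Thus $(\sigma-1)^jW\subset W\cap s^jk((t))[[s]]$, which is zero for large $j$.
On the other hand, the same formula shows that $\sigma-1$ is injective on $s\,k((t))[[s]]$.
It follows that $W\subset k((t))$.
Hence $K\subset k((t))$, which is impossible because $s\in K$.
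\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
Ardakov, K.; Schneider, P.
{\em The central sheaf of a Grothendieck category}.
arXiv:2210.12419.

\bibitem{AZ}
Artin, M.; Zhang, J. J.
{\em Noncommutative projective schemes}.
Adv. Math. {\bf 109} (1994).

\bibitem{BK}
Bezrukavnikov, R.; Kaledin, D.
{\em McKay equivalence for symplectic resolutions of quotient singularities}.
Proc. Steklov Inst. Math. {\bf 246} (2004).

\bibitem{Boyarchenko}
Boyarchenko, M.
{\em Quantization of minimal resolutions of Kleinian singularities}.
arXiv:math/0505165.

\bibitem{BPW}
Braden, T.; Proudfoot, N.; Webster, B.
{\em Quantizations of conical symplectic resolutions I: local and global structure}.
arXiv:1208.3863.

\bibitem{BKR}
Bridgeland, T.; King, A.; Reid, M.
{\em The McKay correspondence as an equivalence of derived categories}.
J. Amer. Math. Soc. {\bf 14} (2001).

\bibitem{CBH}
Crawley-Boevey, W.; Holland, M. P.
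{\em Noncommutative deformations of Kleinian singularities}.
Duke Math. J. {\bf 92} (1998).

\bibitem{DL}
De Deken, O.; Lowen, W.
{\em Abelian and derived deformations in the presence of $\mathbf Z$-generating geometric helices}.
J. Noncommut. Geom. {\bf 5} (2011).

\bibitem{EG}
Etingof, P.; Ginzburg, V.
{\em Symplectic reflection algebras, Calogero-Moser space, and deformed Harish-Chandra homomorphism}.
Invent. Math. {\bf 147} (2002).

\bibitem{Gabriel}
Gabriel, P.
{\em Des cat\'egories ab\'eliennes}.
Bull. Soc. Math. France {\bf 90} (1962).

\bibitem{GL}
Gordon, I.; Losev, I.
{\em On category $\mathcal O$ for cyclotomic rational Cherednik algebras}.
arXiv:1109.2315.

\bibitem{GS}
Gordon, I.; Stafford, J. T.
{\em Rational Cherednik algebras and Hilbert schemes}.
Adv. Math. {\bf 198} (2005).

\bibitem{HLT}
Hong, H.; Lau, S.-C.; Tan, J.
{\em Mirror functor for deformed preprojective algebras}.
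arXiv:2608.05764.

\bibitem{KV}
Kapranov, M.; Vasserot, E.
{\em Kleinian singularities, derived categories and Hall algebras}.
Math. Ann. {\bf 316} (2000).

\bibitem{Karmazyn}
Karmazyn, J.
{\em Deformations of algebras defined by tilting bundles}.
arXiv:1505.04049.

\bibitem{K1}
Kawamata, Y.
{\em Non-commutative deformations of derived McKay correspondence for $A_n$ singularities}.
arXiv:2410.15340.

\bibitem{K2}
Kawamata, Y.
{\em Non-commutative deformations of tilting bundles and the derived McKay correspondence}.
arXiv:2505.07174.

\bibitem{Li}
Li, H.
{\em Lifting Ore sets of Noetherian filtered rings and applications}.
J. Algebra {\bf 179} (1996).

\bibitem{Losev}
Losev, I.
{\em Procesi bundles and symplectic reflection algebras}.
arXiv:1501.00643.

\bibitem{MR}
McConnell, J. C.; Robson, J. C.
{\em Noncommutative Noetherian Rings}.
Grad. Stud. Math. {\bf 30}, Amer. Math. Soc., 2001.

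\bibitem{Miyachi}
Miyachi, J.
{\em Localization of triangulated categories and derived categories}.
J. Algebra {\bf 141} (1991).

\bibitem{Orlov}
Orlov, D.
{\em Derived categories of coherent sheaves and triangulated categories of singularities}.
Progr. Math. {\bf 270}, Birkh\"auser, 2009.

\bibitem{VdB}
Van den Bergh, M.
{\em Notes on formal deformations of abelian categories}.
arXiv:1002.0259.

\bibitem{VW}
Van Oystaeyen, F.; Willaert, L.
{\em Grothendieck topology, coherent sheaves and Serre's theorem for schematic algebras}.
J. Pure Appl. Algebra {\bf 104} (1995).

\end{thebibliography}

\end{document}
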